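\documentclass[fleqn]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\CR}{\mathcal{CR}_\varphi}

\begin{document}

\title{\bf A short proof of the random case of Conley's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

Liu's random version of Conley's theorem says that, for a random dynamical system on a compact metric space, the complement of the random chain recurrent set is the union of the sets $B(A)-A$, where $A$ is a random local attractor and $B(A)$ is its basin. We give a short proof. It rests on the fact that $A$ is the intersection, and $B(A)$ the union, of the integer translates of a pre-attractor under the skew product. The original description of the random chain recurrent set needs a repair, because for some systems no set satisfies it. We use a definition that always gives a set, and gives Liu's set whenever that exists.

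\section{Introduction and main result}

A basic question about the long-term behaviour of a dynamical system is which states can recur and which are only passed through. For a flow $\varphi$ on a compact metric space $X$, Conley \cite{Con} answered it in terms of attractors. We first recall his result.

An $\epsilon$-$T$-chain is a finite succession of orbit segments, each lasting at least $T$ and followed by a jump smaller than $\epsilon$. The chain recurrent set $\mathcal{CR}(\varphi)$ consists of the points that are joined to themselves by such chains for all $\epsilon,T>0$. An open set $U$ is a pre-attractor if it contains the closure of $\bigcup_{t\ge T}\varphi(t,U)$ for some $T>0$. Its $\omega$-limit set $A$ is an attractor, and the points whose orbits enter $U$ form the basin $B(A)$. Conley showed that
\[
X-\mathcal{CR}(\varphi)=\bigcup\,[B(A)-A].
\]

Franks \cite{Fra} gave a version for maps, and Hurley \cite{Hu1,Hu2} treated noncompact spaces and semiflows. The version for random dynamical systems is the main theorem of Liu \cite{Liu}. It was carried further in \cite{Liu2,Liu3} and by Chen and Duan \cite{CD}, with proofs that follow the plan of \cite{Liu}. We prove it here by a shorter route.

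\begin{theorem}\label{main}{\rm\bf (Random Conley's theorem).}
Let $\varphi$ be a continuous random dynamical system on a compact metric space $X$, with time $\mathbb Z$ or $\mathbb R$, over any probability space. Then the random chain recurrent set $\CR$ exists, and
\begin{equation}\label{mr}
X-\CR(\omega)=\bigcup\,[B(A)(\omega)-A(\omega)]\qquad \mathbb P\text{-almost surely}.
\end{equation}
Here $A$ runs over the random local attractors of all random pre-attractors, and countably many of them already give the whole union.
\end{theorem}

The definitions are in Section 2, and one of them differs from the original. In \cite[Remark 2.2]{Liu} the set $\CR$ is not constructed, but introduced by a list of properties. These properties can contradict each other, even when the probability space has two points (Example \ref{ex1}). We therefore define $\CR$ as the largest set in which every random variable is chain recurrent. Whenever a set with Liu's properties exists, it is this one. So Theorem \ref{main} gives Liu's identity in every case in which its left side was defined.

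The idea of the proof is as follows. Let $U_j$, $j\in\mathbb Z$, be the translates of a random pre-attractor $U$ under the skew product. Then $B(A)-A$ is the union of the sets $U_j-U_m$, and every sufficiently fine chain that starts in $U_j$ ends in $U_m$. This gives one inclusion in (\ref{mr}). Conley's construction of a pre-attractor from the ends of chains gives the other. Apart from elementary measure theory, we use only the projection and selection theorem.

\section{Preliminaries}

Throughout, $(X,d)$ is a compact metric space and $\mathbb T$ is $\mathbb Z$ or $\mathbb R$.

\begin{definition}\rm
Let $(\theta_t)_{t\in\mathbb T}$ be a jointly measurable, measure preserving flow on a probability space $(\Omega,\mathcal F,\mathbb P)$. A continuous {\em random dynamical system} over $\theta$ (see \cite{Ar}) is a jointly measurable map $(t,\omega,p)\mapsto\varphi(t,\omega)p$ from $\mathbb T\times\Omega\times X$ to $X$, continuous in $(t,p)$, such that $\varphi(0,\omega)={\rm id}$ and $\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\varphi(s,\omega)$ for all $s,t,\omega$.
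\end{definition}

Each $\varphi(t,\omega)$ is a homeomorphism, and the skew product $\Theta_t(\omega,p)=(\theta_t\omega,\varphi(t,\omega)p)$ is a flow on $\Omega\times X$. We identify a set $D\subset\Omega\times X$ with its family of fibres $D(\omega)$, and write $D_t=\Theta_tD$. Thus
\[
D_t(\omega)=\varphi(t,\theta_{-t}\omega)D(\theta_{-t}\omega).
\]
A relation between such sets holds almost surely (a.s.) if it holds between their fibres for almost every $\omega$.

As in \cite{Liu}, ``measurable'' refers from now on to the universal completion $\mathcal F^u$ of $\mathcal F$, and on $\Omega\times X$ to $\mathcal F^u\otimes\mathcal B(X)$. For fixed $t$, the maps $\theta_t$ and $\Theta_t$ are measurable in this sense. A {\em random variable} is a measurable map defined on a set of full measure. A {\em random open set} is a measurable set with open fibres. By the next result, this is the same as the complement of a random closed set.

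\begin{proposition}\label{proj}{\rm (Projection and selection \cite[Theorems III.22 and III.23]{Cas}).}
Let $Y$ be a Polish space and $D\in\mathcal F^u\otimes\mathcal B(Y)$. Then the projection $\Pi D$ of $D$ to $\Omega$ belongs to $\mathcal F^u$, and $D$ contains the graph of a measurable map $\Pi D\to Y$.
\end{proposition}

\begin{proposition}\label{ess}
Every family of random open sets has a countable subfamily whose union $M$ contains each member of the family a.s.
\end{proposition}

\noindent{\bf Proof.} Fix a countable base of $X$. For each set $G$ of the base, choose countably many members $O$ so that the union of the events $\{\omega:G\subset O(\omega)\}$ has the largest possible probability. These events are measurable by Proposition \ref{proj}, and the supremum is attained by merging a maximizing sequence of choices. Let $M$ be the union of all chosen members. For any member $O$, almost surely every set of the base that lies in $O(\omega)$ also lies in $M(\omega)$. \hfill$\square$

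\medskip
The set $M$ is a.s.\ unique, and it is what the union in (\ref{mr}) means. As in \cite[Remark 3.1]{Liu}, each member counts only up to a null set of fibres.

\begin{definition}\rm
A {\em random pre-attractor} is a random open set $U$ with a.s.\ nonempty fibres such that, for some $\mathcal F$-measurable random variable $T>0$,
\begin{equation}\label{at}
K_{T(\omega)}(\omega)\subset U(\omega)\quad\text{a.s.},\qquad\text{where}\quad K_r(\omega)=\overline{\bigcup_{t\ge r}U_t(\omega)}.
\end{equation}
Its {\em random local attractor} and {\em random basin} are
\[
A(\omega)=\bigcap_{r>0}K_r(\omega),\qquad B(A)(\omega)=\bigcup_{t\ge0}U_{-t}(\omega).
\]
So $p\in B(A)(\omega)$ means that $\varphi(t,\omega)p\in U(\theta_t\omega)$ for some $t\ge0$.
\end{definition}

\begin{definition}\label{chain}\rm
Let $\epsilon,T>0$ be random variables. A {\em random $\epsilon$-$T$-chain} consists of $X$-valued random variables $x_0,\dots,x_n$, $n\ge1$, and times $t_i=t_i(\omega)$ such that, for $0\le i<n$ and every $\omega$ in the domain of $x_{i+1}$,
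\begin{equation}\label{ch}
t_i\ge T(\omega),\qquad d\big(\varphi(t_i,\theta_{-t_i}\omega)x_i(\theta_{-t_i}\omega),\,x_{i+1}(\omega)\big)<\epsilon(\omega).
\end{equation}
(Here and below, a condition holds only if its terms are defined.) A random variable $x$ {\em returns at} $\omega$ if some such chain has $x_0=x$ and $x_n(\omega)=x(\omega)$. It is {\em chain recurrent on} an event $E$ if, for all $\epsilon$ and $T$, it returns at almost every $\omega\in E$. When $E=\Omega$ we call it {\em chain recurrent}.
\end{definition}

The returning chain may depend on $\omega$, as in \cite{CD} and in the proof of \cite[Lemma 3.7]{Liu}. Example \ref{ex2} shows why this must be allowed.

\begin{remark}\label{path}\rm
Chains can be followed one point at a time. Say that an $\epsilon$-$T$-{\em step} leads from $z\in\Omega\times X$ to $(\omega,p)$ if
\[
\Theta_tz=(\omega,q)\quad\text{with}\quad t\ge T(\omega)\quad\text{and}\quad d(q,p)<\epsilon(\omega).
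\]
An $\epsilon$-$T$-{\em path} is a finite succession of one or more steps. Then {\em $x$ returns at $\omega$ if and only if a path leads from the graph of $x$ to $(\omega,x(\omega))$}.

Indeed, (\ref{ch}) says that each point of the graph of $x_{i+1}$ is reached by a step from the graph of $x_i$. Conversely, suppose that a step of duration $s$ leads from the graph of $x_i$ to $(\omega',p)$. Put $(t_i,x_{i+1})=(s,p)$ at every $\omega$ where this choice satisfies (\ref{ch}). Elsewhere take $t_i=\lceil T\rceil$ and make no jump. This extends the chain so that $x_{i+1}(\omega')=p$, and we repeat it along the path.
\end{remark}

\begin{definition}\label{CR}\rm
A measurable set $C\subset\Omega\times X$ is {\em recurrent} if every random variable $x$ is chain recurrent on the event $\{\omega:x(\omega)\in C(\omega)\}$. The {\em random chain recurrent set} $\CR$ is the recurrent set that contains every recurrent set a.s.
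\end{definition}

\begin{remark}\label{same}\rm
In \cite[Remark 2.2]{Liu} the chain recurrent set is a set $C'$ that picks out the chain recurrent part of every random variable $x$. That is, $x$ is chain recurrent on $\{x\in C'\}$, and on no event of positive probability disjoint from it. Such a measurable $C'$ must be $\CR$. It is recurrent by assumption. If $C$ is any recurrent set, select $x$ in $C-C'$ over $E=\Pi(C-C')$, and arbitrarily elsewhere. Then $x$ is chain recurrent on $E$, so $E$ is null and $C\subset C'$ a.s. See also Section 5.
\end{remark}

\section{Proof of the main result}

Let $T>0$ be a random variable. The event $\{T(\theta_k\omega)\le k/2\}$ has probability $\mathbb P(T\le k/2)$, which tends to $1$ as $k\to\infty$. So a.s.\ infinitely many of these events occur, and
\begin{equation}\label{rec}
\sup_{k\in\mathbb N}\,\big(k-T(\theta_k\omega)\big)=\infty\quad\text{a.s.}
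\end{equation}

\begin{lemma}\label{AB}
For a random pre-attractor $U$ we have, almost surely,
\[
A=\bigcap_{m\in\mathbb Z}U_m,\qquad B(A)=\bigcup_{j\in\mathbb Z}U_j,\qquad B(A)-A=\bigcup_{j,m\in\mathbb Z}(U_j-U_m).
\]
In particular, $B(A)-A$ agrees a.s.\ with a random open set.
\end{lemma}

\noindent{\bf Proof.} Apply the homeomorphism $\varphi(m,\theta_{-m}\omega)$ to (\ref{at}) at the point $\theta_{-m}\omega$. For almost every $\omega$ and all $m\in\mathbb Z$ we get
\begin{equation}\label{key}
K_{\tau_m(\omega)}(\omega)\subset U_m(\omega),\qquad\text{where}\quad\tau_m(\omega)=m+T(\theta_{-m}\omega).
\end{equation}
Hence $A(\omega)$ lies in every $U_m(\omega)$. Conversely, a point of every $U_m(\omega)$ lies in every $K_r(\omega)$.

By (\ref{rec}), $\inf_{k\in\mathbb N}\tau_{-k}(\omega)=-\infty$. So (\ref{key}) puts each $U_t(\omega)$, $t\in\mathbb T$, inside some $U_{-k}(\omega)$, $k\in\mathbb N$. This gives the second formula, and the third follows. Its right side is measurable, and its left side has open fibres. \hfill$\square$

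\begin{lemma}\label{trap}
Let $U$ be a random pre-attractor and $j,m\in\mathbb Z$. There are random variables $\epsilon,S>0$ such that every $\epsilon$-$S$-path that starts in $U_j$ ends in $U_m$.
\end{lemma}

\noindent{\bf Proof.} Put $G=U_j\cap U_m$, and let $\omega$ satisfy (\ref{key}) for all integers. For large $n$, the sets $U_n(\omega)$ lie in one compact subset of the open set $G(\omega)$. So there is a least integer $N=N(\omega)\ge1$ such that $G(\omega)$ contains the open $1/N$-neighbourhood of $U_N(\omega)$. The function $N$ is measurable, because a given $n$ fails exactly on the projection of
\[
\{(\omega,q,p):q\in U_n(\omega),\ p\notin G(\omega),\ d(q,p)<1/n\}.
\]
For these $\omega$ define $\epsilon=1/N$ and $S=\tau_N+|j|$.

Suppose $z\in U_j$ and $\Theta_tz=(\omega,q)$ with $t\ge S(\omega)$. Then $q\in U_{j+t}(\omega)\subset U_N(\omega)$ by (\ref{key}). Hence every step from $U_j$ ends in $G$. Since $G\subset U_j$, so does every path. \hfill$\square$

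\begin{lemma}\label{reach}
Let $x$ and $\epsilon,T>0$ be random variables. There is a random pre-attractor such that $x$ returns at almost every $\omega$ with $x(\omega)\notin B(A)(\omega)-A(\omega)$.
\end{lemma}

\noindent{\bf Proof.} Restrict $x,\epsilon,T$ to a set $\Omega_0\in\mathcal F$ of full measure on which they are $\mathcal F$-measurable. This creates no new paths. Let $\Gamma$ be the graph of $x$, and let $U$ be the set of ends of $\epsilon$-$T$-paths that start in $\Gamma$. The last step of such a path starts in $\Gamma\cup U$, so
\begin{gather*}
U=\{(\omega,p)\in\Omega_0\times X:\rho(\omega,p)<\epsilon(\omega)\},\\
\text{where}\quad\rho(\omega,p)={\rm dist}\Big(p,\bigcup_{t\ge T(\omega)}(\Gamma\cup U)_t(\omega)\Big).
\end{gather*}
Therefore the fibres of $U$ are open and a.s.\ nonempty, and (\ref{at}) holds on $\Omega_0$.

To check measurability, fix $p\in X$ and $r>0$. We have $\rho(\omega,p)<r$ exactly when some path leads from $\Gamma$ to $(\omega,p)$, with the bound $r$ in place of $\epsilon(\omega)$ on its last jump. A path with $n$ steps that ends at $(\omega,p)$ is determined by its durations $t_0,\dots,t_{n-1}$ and its earlier points
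\[
(\theta_{-(t_i+\dots+t_{n-1})}\omega,\ p_i),\qquad 0\le i<n.
\]
The finitely many conditions on $(\omega,(t_i),(p_i))$ define a set in $\mathcal F\otimes\mathcal B(\mathbb T^n\times X^n)$. Projecting to $\Omega$ and taking the union over $n$ shows that $\rho$ is measurable in $\omega$. It is also continuous in $p$, hence jointly measurable. So $U$ is a random pre-attractor.

By (\ref{rec}), there is a.s.\ an integer $k\ge T(\theta_k\omega)$. Then $\Theta_k(\omega,x(\omega))\in U$, so $x(\omega)\in B(A)(\omega)$. If $x(\omega)\notin B(A)(\omega)-A(\omega)$, it follows that $x(\omega)\in A(\omega)\subset U(\omega)$. By Remark \ref{path}, $x$ returns at $\omega$. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $M$ be the union of the sets $B(A)-A$ given by Lemma \ref{AB} and Proposition \ref{ess}. Since $M$ contains each of them a.s., its complement is recurrent by Lemma \ref{reach}.

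It remains to show that every recurrent set $C$ a.s.\ misses $M$. By Lemma \ref{AB}, $M$ is a.s.\ a countable union of sets of the form $U_j-U_m$. So it suffices to show that
\[
E=\Pi\big(C\cap(U_j-U_m)\big)
\]
is null. Use Proposition \ref{proj} to select $x$ in $C\cap(U_j-U_m)$ over $E$, and in $U_j$ over the rest of the full measure set $\Pi U_j$. As $C$ is recurrent, $x$ is chain recurrent on $E$. But the graph of $x$ lies in $U_j$, so for the $\epsilon$ and $S$ of Lemma \ref{trap} it returns at no point of $E$. Hence $\mathbb P(E)=0$. \hfill$\square$

\begin{remark}\label{basin}\rm
The proof did not use that the basin depends only on $A$, but this is now easy to see. Let $U'$ be another pre-attractor with attractor $A$. By compactness there is a.s.\ a least $N\ge1$ with $U_N(\omega)\subset U'(\omega)$, and then $K_{\tau_N(\omega)}(\omega)\subset U'(\omega)$. Translate this inclusion as in (\ref{key}), and apply (\ref{rec}) to $\tau_N$. This puts each $U_t(\omega)$ inside some $U'_{-k}(\omega)$. By symmetry the two basins agree a.s.
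\end{remark}

\section{Two simple examples}

The examples illustrate the theorem and explain the choices made in Definitions \ref{CR} and \ref{chain}.

\begin{example}\label{ex1}\rm
Let $\mathbb T=\mathbb Z$, let $\Omega=\{0,1\}$ have equal weights, and let $\theta_1$ exchange the two points. Let $\varphi(t,\omega)=f^t$, where $f$ is a homeomorphism of $X=[0,1]$ that fixes $0,\frac12,1$ and has $f(p)>p$ elsewhere. The pre-attractors $(\frac18,1]$ and $(\frac58,1]$ give $B(A)-A=(0,\frac12)$ and $(\frac12,1)$. The fixed points form a recurrent set, as steps of even duration show. So $\CR(\omega)=\{0,\frac12,1\}$.

Let $a$ be $\frac14$ or $\frac34$, and take $T=1$ and $\epsilon=f(a)-a$. Every step from $[a,1]$ ends in $(a,1]$, so the constant variable $a$ never returns. Now put $x(0)=\frac14$ and $x(1)=\frac34$. The path
\[
\big(0,\tfrac14\big)\longrightarrow\big(\theta_k0,f^{-k-1}(\tfrac34)\big)\longrightarrow\big(1,\tfrac34\big)
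\]
has durations $k$ and $k+1$, and its jumps tend to $0$ as $k\to\infty$. So $x$ is chain recurrent on $\{1\}$, even if only chains with constant times are admitted.

According to \cite[Remark 2.2]{Liu}, a variable a.s.\ avoids the chain recurrent set if and only if, for some $\epsilon$ and $T$, it a.s.\ fails to return. The two constants would then avoid this set while $x$ would not, which is impossible. Nor can one take the union of the chain recurrent parts of all variables, as in \cite{CD}. That union contains $(1,\frac34)$, so (\ref{mr}) would fail.

If we change $x(0)$ to $\frac12$, then $x$ is chain recurrent on all of $\Omega$ and still lies in $B(A)-A$ with probability $\frac12$. So the assertion in \cite[Remark 3.1]{Liu} that chain recurrent variables avoid $B(A)-A$ fails for the chains of Definition \ref{chain}, and we do not claim it. The reason is that a chain can reach $x(\omega)$ from an unrelated value of $x$. Applying Theorem \ref{main} to the graph of $x$ gives the correct statement: $x$ a.s.\ avoids each $B(A)-A$ if and only if every random variable $y$ is chain recurrent on $\{y=x\}$.
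\end{example}

\begin{example}\label{ex2}\rm
Let $\Omega=(0,1)$ with Lebesgue measure, and let $\theta_t={\rm id}$. Let $\varphi$ be the flow of $\dot p=v(p)$ on $X=\mathbb R/\mathbb Z$, where $v$ is smooth, zero on $[0,\frac12]$ and positive elsewhere. Arbitrarily fine paths can go round the circle, so $\CR(\omega)=X$ and each $B(A)-A$ is a.s.\ empty. Take $x=\frac34$, $T=1$ and $\epsilon(\omega)=\omega$. For small $\omega$, a returning path must cross $[0,\frac12]$, which takes more than $1/(2\omega)$ steps. So no single chain of fixed length returns at almost every $\omega$.
\end{example}

\section{Some discussions}

The proof in \cite{Liu} establishes the measurability, invariance and attraction properties of $A$ and $B(A)$. It then studies entrance times into $U$, and treats variables in $U$, variables in $B(A)$ and partly recurrent variables in turn. The proof in \cite{CD} is shorter, but it uses the reduction to forward invariant pre-attractors from \cite{Liu2} and refers to \cite{Liu} for several steps. Here the inclusion (\ref{key}) replaces all of this. Since $U_j$ and $U_m$ are fixed before the random variable is chosen, no entrance time and no limit in $\epsilon$ or $T$ is needed.

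Several ingredients are borrowed. The pre-attractor in Lemma \ref{reach} is Conley's \cite{Con}, and it is also used in \cite{Fra,Hu2,Liu,CD}. The principle that fine chains cannot leave a pre-attractor comes from the same sources. For forward invariant $U$, formulas like the first two in Lemma \ref{AB} appear in the proof of \cite[Lemma 5.1]{Liu2}, where they serve to study repellers. That countably many attractors suffice is stated in \cite[Lemma 4.2]{Liu2} for separable metric $\Omega$. Proposition \ref{ess} is the usual exhaustion argument; see \cite{CS} for a related result on random closed sets. Definition \ref{CR} is modelled on the conservative part in Hopf's decomposition.

We close with two checks that our conventions lose nothing. Neither is used in the proof of Theorem \ref{main}.

First, Remark \ref{same} reads Liu's description as a statement about events, whereas his wording mostly concerns their probabilities. In fact his first requirement alone is enough: {\em if $C$ is measurable, and a random variable lies in $C$ a.s.\ exactly when it is chain recurrent, then $C=\CR$ a.s.}

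To see this, let $L$ be a measurable set that a.s.\ has nonempty compact fibres and satisfies $\Theta_1L=L$. Let $U$ be a pre-attractor. Then $L(\omega)$ meets $U_j(\omega)$ exactly when $\theta_{-j}\omega\in\Pi(L\cap U)$. By Poincar\'e's recurrence theorem, this a.s.\ happens either for no $j$ or for arbitrarily large $j$. So $L(\omega)$ misses $B(A)(\omega)$ or meets $A(\omega)$, and $L-[B(A)-A]$ has the same properties as $L$. Remove in turn the countably many sets that make up $M$. By compactness, $L\cap\CR$ has a.s.\ nonempty fibres. This applies to $L=\Omega\times X$ and, by Lemma \ref{AB}, to every attractor.

Now select a random variable in $\CR$ that lies outside $C$ wherever possible. It is chain recurrent, so it lies in $C$ a.s., and thus $\CR\subset C$ a.s. For the converse, repeat the last paragraph of the proof of Theorem \ref{main}, selecting $x$ in $A\cap\CR$ off $E$. Then $x$ lies in $C$ a.s., so it is chain recurrent, and again $\mathbb P(E)=0$.

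Second, we allowed exceptional null sets in (\ref{at}) and in the domains of random variables. {\em The theorem also holds, with the same set $\CR$, if none are allowed.} Given a pre-attractor $U$, choose $\Omega_0\in\mathcal F$ of full measure over which $U$ is $\mathcal F\otimes\mathcal B(X)$-measurable, has nonempty fibres and satisfies (\ref{at}). Let $\lambda$ be Haar measure on $\mathbb T$. By Fubini's theorem, the $\omega$ with $\theta_t\omega\in\Omega_0$ for $\lambda$-almost all $t$ form an invariant set $\Omega^*\in\mathcal F$ of full measure. Put $V(\omega)=X$ off $\Omega^*$, and
\[
V(\omega)=\big\{p:\lambda\{t\ge0:p\in U_t(\omega)\}>0\big\}\qquad\text{for }\omega\in\Omega^*.
\]
The set $V$ is measurable by Fubini's theorem. Its fibres are open by Fatou's lemma, and nonempty because $X$ is separable.

At each $\omega\in\Omega^*$, the inclusion (\ref{key}) holds for $\lambda$-almost all $m\in\mathbb T$. Let $T^*(\omega)$ be the least integer $n\ge1$ with $\lambda\{m\ge0:\tau_m(\omega)\le n\}>0$. Then $T^*$ is $\mathcal F$-measurable, and with $K_r$ still formed from $U$ we have
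\[
V_r(\omega)\subset K_r(\omega)\quad\text{for all }r,\qquad K_{T^*(\omega)}(\omega)\subset V(\omega).
\]
So $V$ is a pre-attractor with no exceptional $\omega$. The first inclusion shows that its attractor lies in $A$ a.s. The second gives $A\subset V_m$ a.s.\ for every integer $m$, so the two attractors agree by Lemma \ref{AB}. The basins agree by Remark \ref{basin}. Hence the union in (\ref{mr}) is unchanged. Finally, for $V$ the variables $\epsilon$, $S$ and $x$ constructed in Lemma \ref{trap} and in the proof of Theorem \ref{main} are defined at every $\omega$, so that proof applies as it stands.

\end{document}
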